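\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PE}{\operatorname{PE}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tN}{\widetilde N}
\newcommand{\tV}{\widetilde V}
\newcommand{\tF}{\widetilde F}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\tI}{\widetilde I}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Elliptic hypergeometric sum/integrals for orthogonal groups and Seiberg duality on all spherical space forms}
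\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a transformation formula for elliptic hypergeometric sum/integrals attached to $\mathrm O(N)$ and an arbitrary spherical space form $M=S^3/G$. The sum is over the real representations of $G$, which need not be abelian, and the integral is over all components of their centralisers. The formula states that the electric and magnetic indices of orthogonal Seiberg duality, refined by the topological type of the gauge bundle, are related by the Fourier transform on $H^2(M\times S^1,\Z_2)$. It allows charge conjugation backgrounds, and it gives the index identities for $\mathrm{Spin}(N)\leftrightarrow\mathrm{SO}(\tN)_-$ and $\mathrm{SO}(N)_+\leftrightarrow\mathrm{SO}(\tN)_+$ on every $M$. For the lens space $L(r,1)$, one linear combination of the identities is the transformation of Kels and Yamazaki. For the proof we expand both sides in series of Borodin--Okounkov type and show that the series agree term by term.
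\end{abstract}

\section{Introduction}

Dualities between four-dimensional gauge theories predict identities between special functions. Dolan and Osborn \cite{DO} recognised Rains' transformations of elliptic hypergeometric integrals \cite{Rains} as equalities of superconformal indices of Seiberg dual theories. The orthogonal duality of Intriligator and Seiberg \cite{IS} relates $\mathrm{SO}(N)$ with $N_f$ vectors to $\mathrm{SO}(\tN)$, where $N+\tN=N_f+4$. Its index identity is a specialisation of the $BC_n$ transformation \cite{DO,SV}.

The index on $S^1\times S^3$ does not see the global form of the gauge group, on which the duality acts non-trivially \cite{AST,BLT}. The lens index \cite{BNY} does see it, and Razamat and Willett \cite{RW} tested the refined duality on $L(r,1)$ by series expansion. Kels and Yamazaki \cite[Theorem 2]{KY} recently proved an exact identity on $L(r,1)$ by specialising their $BC_n$ sum/integral transformation \cite{KY18}. It concerns the equally weighted sum over flat connections whose holonomies lie in one maximal torus, and it leaves the other sectors open. An elliptic beta integral for $\mathrm{SU}(2)$ on $L(r,-1)$ was proved in \cite{CGS}.

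In this paper we treat every spherical space form $M=S^3/G$ and every flat $\mathrm O(N)$ connection on $M\times S^1$. This includes all lens spaces $L(r,k)$, the prism manifolds, and the tetrahedral, octahedral and icosahedral spaces. Our main result, Theorem~\ref{thm:main}, expresses each topological sector of the electric index as a finite Fourier transform of the magnetic sectors. The flavour holonomy may be any anomaly-free representation of $G$.

For non-abelian $G$ the holonomies cannot be diagonalised, the vector multiplet contributes poles, and the two nomes coincide. The determinant and density arguments of \cite{Rains,KY18} are therefore not available, and we use a different method. Murthy \cite{Murthy} combined the Geronimo--Case--Borodin--Okounkov formula \cite{GC,BO} with a Gaussian average to expand unitary matrix integrals; see also \cite{En}. We develop this expansion for centralisers in $\mathrm O(N)$. The new observation is that for SQCD each term is the large $N$ index with a shifted flavour representation. The large $N$ duality of \cite{DO}, together with a contour shift which crosses no poles, then matches the individual terms. No known elliptic hypergeometric identity is used.

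Section~\ref{sec:defs} introduces the gamma function of $M$ and the topological sectors. Section~\ref{sec:exp} derives the expansion, and Section~\ref{sec:dup} proves a duplication formula for the Casimir factor. Section~\ref{sec:main} defines the sum/integrals and proves the main theorem. Special cases and global forms are discussed in Section~\ref{sec:phys}, and open problems in Section~\ref{sec:concl}.

\section{Elliptic gamma function of a spherical space form}\label{sec:defs}

Let $G\subset\mathrm U(2)$ be a finite group acting freely on $S^3$, and put $M=S^3/G$. Every three-dimensional spherical space form arises in this way. Let $\im\sigma,\im\tau>0$ and
\[
p=e^{2\pi i\sigma},\qquad q=e^{2\pi i\tau},\qquad \eta=(\sigma+\tau)/2 .
\]
We take $G$ to be diagonal if it is abelian, and we require $\sigma=\tau$ otherwise.

A \emph{graded representation} is a finite sum of terms $e^{2\pi it}\rho$, where $\rho$ is an irreducible representation of $G$ and an additional generator $h$ acts by $h^s=e^{2\pi ist}$. We identify it with its character $X(gh^s)$. Products are tensor products, $X^*$ is the dual, and a dot means $\partial_s$ at $s=0$. We put $\psi^2X(\gamma)=X(\gamma^2)$, so that $\Sym^2X=\frac12(X^2+\psi^2X)$ and $\Lambda^2X=\frac12(X^2-\psi^2X)$. Elements of the representation ring $R(G)$ are graded by $t=0$, and an equation \emph{in $R(G)$} is an equation at $s=0$. We write $\av X=|G|^{-1}\sum_gX(g)$ and $\|X\|^2=\av{XX^*}$.

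Let $U=\mathbb C^2$, graded by $\operatorname{diag}(\sigma,\tau)$, and let $K=\Lambda^2U$. Since $M$ is spin, we can fix a character $\kappa$, graded by $\eta$, with $\kappa^2=K$. Define
\[
\Delta=1-U+K,\qquad \Delta_+=1+U+K,\qquad C=\Delta/\kappa,\qquad D=(1-K)/\Delta .
\]
Then $K\Delta^*=\Delta$ and $\psi^2\Delta=\Delta\Delta_+$. Because the action is free, $\Delta(g)\ne0$ for $g\neq1$.

The plethystic exponential is
\[
\PE[X]=\det(1-h\,|\,X^G)^{-1}=\exp\{X\},\qquad \{X\}:=\sum_{l\ge1}\frac1{l|G|}\sum_{g\in G}X(gh^l).
\]
The first form applies to virtual representations, with denominators expanded in $p$ and $q$. The second applies to any decaying class function on the elements $gh^l$, $l\geq1$. We define
\begin{equation}\label{gamma}
\Gamma(X)=e^{\cE(X)}\PE\Big[\frac{X-KX^*}{\Delta}\Big],\qquad
\cE(X)=\frac1{|G|}\sum_{g\ne1}\partial_s\frac{X(gh^s)}{\Delta(gh^s)}\Big|_{s=0}.
\end{equation}
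This is the index of a chiral multiplet on $M\times S^1$. For trivial $G$ it is the elliptic gamma function. The exponent $\cE$ is the part of the supersymmetric Casimir energy that depends on the holonomy; see \cite{MS} for its description by characters. Replacing $g$ by $g^{-1}$ gives
\begin{equation}\label{refl}
\cE(KX^*)=-\cE(X),\qquad \Gamma(X)\Gamma(KX^*)=1 .
\end{equation}

\paragraph{Topological sectors.} Let $RO(G)$ and $RSp(G)$ be the subgroups of $R(G)$ generated by real and by quaternionic representations. The restriction of $C$ to $G$ is quaternionic. We use the following standard facts \cite{APS,Gilkey,GK}.
\begin{enumerate}
\item[(a)] $R(G)/C\,R(G)=K(M)$, and a class is determined by its dimension and determinant.
\item[(b)] $RO(G)/C\,RSp(G)=KO(M)$, and a class is determined by its dimension, $w_1$ and $w_2$.
\item[(c)] For one-dimensional $L,L'$, the number $|G|^{-1}\sum_{g\neq1}\big((L-1)(L'-1)/C\big)(g)$ is congruent modulo $\Z$, up to sign, to the linking pairing of $c_1(L)$ and $c_1(L')$.
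\end{enumerate}
Here (a) and (b) come from the Gysin sequences of $S^3\subset U$, and (c) is the index theorem for the eta invariant. We abbreviate $H^i=H^i(M,\Z_2)$ and write $\mu\cdot\nu$ for the Poincar\'e pairing of $H^2$ with $H^1$. Every class in $H^2$ is $c_1(L)$ modulo $2$ for some character $L$.

Let $\cR=\{v\in RO(G):\dim v=0,\ w_1(v)=0\}$. Multiplication by $C$ on $R(G)$ has kernel $\Z\,\reg$, where $\reg$ is the regular representation. By (a), for each $v\in\cR$ there is a unique $j(v)\in R(G)$ with
\[
C\,j(v)=v,\qquad \av{j(v)}=0 .
\]
The map $j$ is additive and $j(v)$ is self-dual.

For a real representation $V$, the centraliser $\mathrm O(V)^G$ is a product of groups $\mathrm O(n)$, $\mathrm{Sp}(n)$ ($n$ even) and $\mathrm U(n)$. There is one factor for each real irreducible, quaternionic irreducible, and conjugate pair of complex irreducibles, and $n$ is the multiplicity. For $u\in\mathrm O(V)^G$, let $V_u$ be $V$ with $h$ acting as $u$. For $k\in R(G)$ put
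\[
\chi_k(u)=\det\big(u\,|\,(V\otimes k)^G\big),\qquad \nu(u)=w_1(\ker(u+1))\in H^1 .
\]
The character $\chi_k$ depends only on $k$ modulo $RSp(G)$.

\begin{lemma}\label{lem:top}
For $v\in\cR$ and $X\in RO(G)$,
\begin{equation}\label{pairing}
\av{X\,j(v)}\equiv w_2(v)\cdot w_1(X)\pmod 2 .
\end{equation}
Given $\mu\in H^2$ and $b\in\{0,1\}$, the elements $j(v)+\beta\,\reg$ with $w_2(v)=\mu$ and $\beta\in b+2\Z$ run once through a coset of $RSp(G)$. For $k$ in this coset, $\chi_k(u)=(\det u)^b(-1)^{\mu\cdot\nu(u)}$.
\end{lemma}

\begin{proof}
A self-dual $a$ is quaternionic if and only if $\av{Xa}$ is even for all real $X$. Both sides of \eqref{pairing} are biadditive, and they vanish when $v$ or $X$ lies in $C\,RSp(G)$. They also vanish for $X=1$ and $X=L+L^*$. By (b) it remains to take $v=L+L^*-2$ and $X=L'-1$ with $L'$ a real character. The left side is then twice the number in (c), and twice the linking pairing is $c_1(L)\cdot w_1(L')$ modulo $2$.

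By \eqref{pairing}, any two of the listed elements differ by an element of $RSp(G)$. Conversely, if $a\in RSp(G)$, then $a=j(Ca)+\av a\reg$ with $w_2(Ca)=0$ and $\av a$ even. Finally, $\chi_\reg=\det$. In $\chi_{j(v)}(u)$ the eigenvalues of $u$ other than $\pm1$ cancel against their inverses, and \eqref{pairing} with $X=\ker(u+1)$ gives the remaining sign.
\end{proof}

\section{An expansion of Borodin--Okounkov type}\label{sec:exp}

For an effective $y=\sum y_\rho\rho\in R(G)$, written $y\ge0$, introduce variables $z_{\rho,i}$ and put
\[
Z=\sum_\rho\sum_{i=1}^{y_\rho}z_{\rho,i}\,\rho^*,\qquad Y=Z-Z^* .
\]
Thus $Z^*=y$ in $R(G)$. The symbol $\oint$ denotes the average over the torus $|z_{\rho,i}|=\frac12$, divided by $\prod y_\rho!$. The symbol $\PE'$ denotes $\PE$ with the vanishing factors $1-z_{\rho,i}/z_{\rho,i}$ omitted. Haar measures have mass one. An integral over $\mathrm O(V)^G$ is defined to be zero when $V\in RO(G)$ is not effective.

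\begin{lemma}\label{lem:BO}
Let $V\in RO(G)$ and $k\in R(G)$, and let $A$ be a class function with $A(gh^l)=O(a^l)$ for some $a<\frac12$. Then
\begin{equation}\label{BO}
\int_{\mathrm O(V)^G}\chi_k(u)\PE[V_uA]\,du=\sum_{0\le y\in k+RSp(G)}\oint\det(-h\,|\,(ZV)^G)\,\PE'[\Sym^2(A+Y)],
\end{equation}
where $\PE'[\Sym^2(A+Y)]=\PE'[\Sym^2Y]\exp\{\Sym^2A+AY\}$.
\end{lemma}

This is a uniform version of the Toeplitz and Toeplitz-plus-Hankel identities of \cite{GC,BO,BE}. We include a proof, since we need the characters $\chi_k$ and negative multiplicities.

\begin{proof}
We have $\Sym^2Y=\Sym^2Z+\Lambda^2Z^*-ZZ^*$. On the torus, each factor from $\Sym^2Z$ has modulus at most $\frac43$, and each factor from $\Lambda^2Z^*$ at most $\frac13$. By Hadamard's inequality the Vandermonde factors are bounded by $\prod y_\rho^{y_\rho}$. Hence
\begin{equation}\label{bound}
\frac{\big|\det(-h\,|\,(ZV)^G)\PE'[\Sym^2Y]\big|}{\prod y_\rho!}\le e^{O(\|y\|)}\,2^{-\av{yV}}\big(\tfrac23\big)^{\av{y^2}},\qquad \av{y^2}=\|y\|^2-\tfrac12\|y-y^*\|^2 .
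\end{equation}
As $y-y^*=k-k^*$ is fixed, the series converges absolutely.

After replacing $A(gh^l)$ by $\zeta^lA(gh^l)$, both sides are holomorphic for $|\zeta|\le1$. Each Taylor coefficient is a polynomial in finitely many values of $A$. It therefore suffices to take $A=-\mathbf a$, where $\mathbf a$ contains each irreducible $\ell$ times, with $\ell$ arbitrarily large and with small distinct eigenvalues of $h$.

For large $\ell$ the integrand has no pole at $z_{\rho,i}=0$. The only poles inside the contour are the simple poles of $\PE[\mathbf aZ^*]$, and the Vandermonde factors force distinct variables to use distinct poles. So the residues are at $Z=\mathbf b$, where $\mathbf b$ runs over sub-sums of $\mathbf a$, and the right side equals
\begin{equation}\label{weyl}
\sum_{\mathbf b\subset\mathbf a,\ \mathbf b^*\in k+RSp(G)}\det(-h\,|\,(\mathbf bV)^G)\,\PE[\Lambda^2(\mathbf a-\mathbf b+\mathbf b^*)] .
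\end{equation}
This sum factorises over the factors $\mathrm O(n)$, $\mathrm{Sp}(n)$, $\mathrm U(n)$. Up to a monomial shift, its factors are Weyl's character formula, summed over cosets of the Levi Weyl group, for
\[
\mathfrak{so}_{2\ell}:\ (\tfrac n2,\dots,\tfrac n2,\pm\tfrac n2),\qquad
\mathfrak{sp}_{2\ell}:\ (\tfrac n2,\dots,\tfrac n2),\qquad
\mathfrak{gl}_{2\ell}:\ (n^{\ell'},0^{2\ell-\ell'}),
\]
where $|\ell'-\ell|=|k_\rho-k_{\rho^*}|$. Suppose $n\ge0$. By skew Howe duality \cite{Howe}, these are the highest weights of the irreducible modules formed by the vectors in $\Lambda^\bullet(V\mathbf a)^G$ that transform by $\chi_k^{-1}$. Their graded trace is the left side of \eqref{BO}; compare \cite{BG}. If $n<0$ and $\ell$ is large, the weight plus the Weyl vector is singular, and \eqref{weyl} vanishes.
\end{proof}

Let $F=\sum_ix_i\varphi_i$ be a graded representation, with $\varphi_i$ irreducible and $x_i=e^{2\pi it_i}$, and put $\Phi=F-KF^*$. For $|x_i|<1$ define
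\begin{equation}\label{J}
\cZ(V,k;F)=e^{\cE(VF-\Lambda^2V)}\int_{\mathrm O(V)^G}\chi_k(u)\,\PE\Big[\frac{V_u\Phi}{\Delta}+(1-D)\Lambda^2V_u\Big]du .
\end{equation}
The two terms in the bracket come from the quarks and from the vector multiplet. For $y\geq0$ put
\begin{equation}\label{T}
T(V,y;F)=\oint\det(-h\,|\,(ZV)^G)\,\PE'[D\Sym^2W],\qquad W=\frac{P-KP^*}{1-K},\qquad P=F-\Delta Z^*,
\end{equation}
and let $T=0$ for all other $y$.

\begin{prop}\label{prop:exp}
There are $\varepsilon,c_1,c_2>0$, depending only on $G$, with the following property. If $|p|$, $|q|$, $|x_i|$ and $|pq/x_i|$ are less than $\varepsilon$, then
\begin{equation}\label{expansion}
\cZ(V,k;F)=c_U\,e^{\cE(VF-\Lambda^2V)}\sum_{y\in k+RSp(G)}T(V,y;F),
\end{equation}
where $c_U$ depends only on $U$. Moreover, with $c_3$ independent of $V$ and $y$,
\begin{equation}\label{Tbound}
|T(V,y;F)|\le c_3\exp\big(-c_1\|y\|^2+c_2\|V\|^2+c_2\|y-y^*\|^2\big).
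\end{equation}
\end{prop}

\begin{proof}
Put $f=1-D$ and $X^\flat(\gamma)=\sum_{\gamma'^2=\gamma}X(\gamma')$, so that $\frac12\{X\psi^2A\}=\{X^\flat A\}$. Write $\{X\}=\sum_\gamma m_\gamma X(\gamma)$ as a sum over conjugacy classes. Let $\zeta_\gamma$ be independent standard real Gaussian variables, and take
\[
A(\gamma)=(\Phi/\Delta-f^\flat)(\gamma)+\sqrt{f(\gamma)/m_\gamma}\;\zeta_\gamma .
\]
Since $f(gh^l)=O(\varepsilon^l)$, Lemma~\ref{lem:BO} applies almost surely. The expectation of $\PE[V_uA]$ is the plethystic exponential in \eqref{J}.

On the right of \eqref{BO}, the dependence on $A$ is $\exp\{\frac12A^2+AB\}$ with $B=Y+1^\flat$. We have $B(gh^l)=O(2^l(1+\|y\|))$, so
\[
\mathbb E\,\big|\exp\{\tfrac12A^2+AB\}\big|\le\exp\big(O(\varepsilon)\|y\|^2+O(1+\|y\|)\big).
\]
For small $\varepsilon$, this estimate and \eqref{bound} justify taking expectations term by term, and they give \eqref{Tbound}.

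It remains to evaluate the Gaussian integrals. Since $DW=\Phi/\Delta+Y$, we have $\mathbb EA+B=DW+D^\flat$. Therefore
\[
\mathbb E\exp\{\tfrac12A^2+AB\}=\prod_\gamma D(\gamma)^{-1/2}\exp\Big\{\frac{(DW+D^\flat)^2}{2D}-\frac{B^2}2\Big\}
=c_U\exp\{D\Sym^2W-\Sym^2Y\},
\]
where $c_U=\prod_\gamma D(\gamma)^{-1/2}\exp\{(D^\flat)^2/2D-(1^\flat)^2/2\}$. Multiplying by $\PE'[\Sym^2Y]$ gives \eqref{expansion}.
\end{proof}

\section{A duplication formula for the Casimir factor}\label{sec:dup}

The role of the special parameters of \cite{SV,KY} is played by the class function
\[
\cS(gh^s)=\sum_{d\in G,\ d^2=g}\Delta_+(dh^{s/2}).
\]
It satisfies $\kappa\cS^*=\cS$. Since $\av{X\cS}=\av{\Delta_+\psi^2X}$, its restriction to $G$ lies in $R(G)$. The only possible involution in $G$ is $-1$, so
\begin{equation}\label{Sprops}
\dim\cS=4,\qquad \dot\cS(1)=4\pi i\eta,\qquad \det\cS=K\quad\text{on }G .
\end{equation}
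For the last equality, note that if $|G|$ is even then $\cS=(1+\kappa)s_0$ in $R(G)$, where $s_0(g)$ counts the square roots of $g$ and is self-dual of dimension $2$. If $|G|$ is odd, it follows from $\kappa\cS^*=\cS$, as there is no character of order two.

Define an integer-valued quadratic function on $R(G)$ by
\[
Q(y)=\av{(1+K)\Lambda^2y-U\Sym^2y}=\tfrac12\av{y(\Delta y-\cS)} .
\]
It satisfies $Q(\kappa^{-1}y^*)=Q(y)$ and $Q(y+\reg)=Q(y)-2$. Let $\epsilon_G$ be $1$ if $|G|$ is even and $0$ otherwise.

\begin{lemma}[Duplication formula]\label{lem:dup}
For every graded representation $X$,
\[
\tfrac12\cE(\psi^2X)=\cE(X\cS)+\frac{\epsilon_G}{4|G|}\big(\dot X(1)-\pi i\eta\dim X\big).
\]
\end{lemma}

\begin{proof}
Use $\psi^2\Delta=\Delta\Delta_+$ on the terms with $d\ne\pm1$ to get
\[
\sum_{d\ne1}\frac{X(d^2h^{2s})}{\Delta(dh^s)}=\sum_{g\ne1}\frac{X\cS}{\Delta}(gh^{2s})+\epsilon_G\frac{X(h^{2s})}{(1+p^s)(1+q^s)} .
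\]
Now differentiate at $s=0$.
\end{proof}

\begin{lemma}\label{lem:mono}
Let $V,\tV\in RO(G)$ have dimensions $N,\tN$. Suppose that $\dim F=N+\tN-4$, that $\dot F(1)=2\pi i(\tN-2)\eta$, and that $y\ge0$ satisfies
\begin{equation}\label{relation}
\Delta y=F+\cS-V-\kappa\tV\quad\text{in }R(G).
\end{equation}
Put $\tF=\kappa F^*$, $\tZ=\kappa Z^*$ and $E=-FZ^*+(1+K)\Lambda^2Z^*-U\Sym^2Z^*$. Then
\begin{equation}\label{mono}
\det\big(-h\,|\,(ZV-\tZ\tV+E^*)^G\big)=(-1)^{Q(y)}\exp\cE\big(\Sym^2F-VF+\Lambda^2V+\tV\tF-\Lambda^2\tV\big).
\end{equation}
\end{lemma}

\begin{proof}
We have $E=-FZ^*+\frac12(\Delta Z^{*2}-\Delta_+\psi^2Z^*)$. The exponent of $z_{\rho,i}$ on the left of \eqref{mono} is thus $\av{\rho(V+\kappa\tV-F+\Delta y-\cS)}=0$, and we may set all $z_{\rho,i}=1$. The sign is $-1$ to the power
\[
\av{y(V-\kappa\tV-F)}+Q(y)\equiv\av{y(V+\kappa\tV-F)}+Q(y)=-Q(y)\pmod 2 .
\]

Let $R=F+\cS-V-\kappa\tV$, with its grading. The logarithm of the remaining monomial is $\av{y\dot R-\frac12y^2\dot\Delta}$. The term $g=1$ of this average vanishes, because $\dot\Delta(1)=0$, and $\dot R(1)=0$ by \eqref{Sprops}. For $g\ne1$ the term is $\partial_s(R^2/2\Delta)$, by \eqref{relation}. So the logarithm is $\frac12\cE(R^2)$.

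By \eqref{refl} we have $\cE(\cS^2)=\cE(\kappa V\tV)=0$, and
\[
\tfrac12\cE(R^2)=\cE(\tfrac12F^2+F\cS)-\cE(VF+V\cS-\tfrac12V^2)+\cE(\tV\tF+\tV\cS-\tfrac12\tV^2).
\]
Apply Lemma~\ref{lem:dup} to $X=F-V+\tV$. The correction term vanishes, since $\dim X=2\tN-4$ and $\dot X(1)=2\pi i(\tN-2)\eta$. This gives \eqref{mono}.
\end{proof}

\section{$\mathrm O(N)$ sum/integrals}\label{sec:main}

\subsection{Definitions}

Let $N,\tN\ge0$ and $N_f=N+\tN-4\geq1$. Let $\delta,\tilde\delta$ be real characters of $G$; these are the charge conjugation backgrounds on $M$. We call $F=\sum_ix_i\varphi_i$ \emph{balanced} if $\dim F=N_f$ and
\begin{equation}\label{balancing}
\sum_it_i\dim\varphi_i=(\tN-2)\eta,\qquad \det F=\kappa^{\tN-2}\delta\tilde\delta\quad\text{on }G .
\end{equation}
Put $V_0=N-1+\delta$ and $\tV_0=\tN-1+\tilde\delta$. By (a) and \eqref{Sprops}, we can choose $k_0\in R(G)$ with
\[
\Delta k_0=F+\cS-V_0-\kappa\tV_0\quad\text{in }R(G).
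\]
For $V\in RO(G)$ with $\dim V=N$ and $\det V=\delta$, put $k_V=k_0+\kappa^{-1}j(V_0-V)$. Note that $w_2(V_0-V)=w_2(V)$.

\begin{definition}\label{def:I}
For $\mu\in H^2$, $\nu\in H^1$ and $e=\pm1$, the $\mathrm O(N)$ sum/integral is
\[
I^e_{\mu,\nu}=2\sum_V(-1)^{Q(k_V)-Q(k_0)}\,e^{\cE(VF-\Lambda^2V)}\int\chi_{k_V}(u)\,\PE\Big[\frac{V_u\Phi}{\Delta}+(1-D)\Lambda^2V_u\Big]du .
\]
The sum is over the real representations $V$ of $G$ with $\dim V=N$, $\det V=\delta$ and $w_2(V)=\mu$. The integral is over those $u\in\mathrm O(V)^G$ with $\det u=e$ and $\nu(u)=\nu$. The magnetic sum/integral $\tI^e_{\mu,\nu}$ is obtained by the replacement
\[
(N,\tN,F,\delta,\tilde\delta,k_0)\longmapsto(\tN,N,\tF,\tilde\delta,\delta,\tilde k_0),\qquad \tF=\kappa F^*,\quad\tilde k_0=\kappa^{-1}k_0^* .
\]
\end{definition}

The sums are finite, and the magnetic data are again balanced. Each flat $\mathrm O(N)$ connection on $M\times S^1$ belongs to exactly one sector $(\delta,e,\mu,\nu)$. Changing $k_0$ by $\reg$ multiplies both $I^e$ and $\tI^e$ by $e$.

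The factor $\chi_{k_V}$ is the dependence of the Casimir factor on $u$. Indeed, suppose $u=e^\xi$ and grade $V$ by $\xi$. By Lemma~\ref{lem:dup} and \eqref{refl}, $\cE(VF-\Lambda^2V)$ then changes by
\[
\frac1{|G|}\sum_{g\ne1}\frac{\dot V(F+\cS-V)}{\Delta}(g)=\av{\dot Vk_V}=\log\chi_{k_V}(u).
\]
The remaining signs are part of the definition. They are compared with the usual lens space conventions in Section~\ref{sec:phys}.

\paragraph{Contours.} If $N,\tN\ge3$, there are balanced $F$ with $0<\im t_i<\im\eta$, and all the integrals converge as written. In general we continue them in the $t_i$. Call $F$ \emph{non-resonant} if none of the numbers $x_ix_{i'}$ ($i\le i'$) and $x_i/x_{i'}$ ($i<i'$) lies in $\pm p^\Z q^\Z$. A generic balanced $F$ with at least three irreducible summands is non-resonant.

\begin{lemma}\label{lem:higgs}
The function $\cZ(V,k;F)$ extends to a meromorphic function of the unconstrained $t_i$, which is holomorphic at non-resonant $F$. For $x=e^{2\pi it}$ and non-resonant $F$, the functions $\cZ(V,k;F+x)/\Gamma(xF+x^2)$ and $\cZ(V,k;F+\kappa/x)$ are jointly holomorphic at $(F,t=0)$. Their values there are $\cZ(V-1,k;F)$ and $\cZ(V,k;F)$ respectively.
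\end{lemma}

\begin{proof}
By Weyl's integration formula, each component of $\mathrm O(V)^G$ gives a torus integral in variables $u_a$. The poles of the integrand lie on resonances and on a locally finite family of hypersurfaces $u_a^{\pm1}x_i=c$ and $u_a^{\pm1}u_{a'}^{\pm1}=c$, with $c\in\pm p^\Z q^\Z$. Give the torus generic radii near $1$ and move the $x_i$. When a hypersurface $u_a^{\pm1}x_i=c$ crosses the torus, the continuation acquires a residue. This is an integral in one variable fewer, whose poles have the same form. Induction on the number of variables proves the first claim.

For the others it suffices to compute the limits $t\to0$ when all $|x_i|<1$. Indeed, $t=0$ is the only possible polar hypersurface through a non-resonant point $(F,0)$. Adding $\kappa$ to $F$ does not change $\Phi$, and $\cE(\kappa V)=0$. This gives the second value.

For the first value, we claim that as $x\uparrow1$ the measure $(1-x^2)\,du/\det(1-xu)$ on $\mathrm O(n)$ tends, on class functions, to the Haar measure of $\mathrm O(n-1)$. For $n=0$ the limit is zero. To see this, replace $A$ by $A+x$ in Lemma~\ref{lem:BO} for the trivial group, and continue to $|x|<1$. The integrand on the right is multiplied by
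\[
\frac{\PE[xA]}{1-x^2}\prod_i\frac{1-x/z_i}{1-xz_i},
\]
and the product tends to $\prod_i(-z_i)^{-1}$. This proves the claim for polynomial class functions. The measures are positive and have bounded mass, so it holds for continuous ones.

Apply the claim to the factor $\mathrm O(n)$ belonging to the trivial representation, and use $\Lambda^2(V'+1)=\Lambda^2V'+V'$. We find that $(1-x^2)\cZ(V,k;F+x)$ tends to
\[
e^{\cE(F+1)}\PE[\Phi/\Delta+D-1]\;\cZ(V-1,k;F).
\]
The prefactor is the limit of $(1-x^2)\Gamma(xF+x^2)$.
\end{proof}

By Lemma~\ref{lem:top}, each $I^e_{\mu,\nu}$ is a finite linear combination of functions $\cZ$. It is therefore defined for all non-resonant balanced $F$.

\subsection{Main theorem}

\begin{theorem}\label{thm:main}
Let $M=S^3/G$ be any spherical space form, let $N,\tN\ge0$ with $N_f=N+\tN-4\geq1$, and let $F$ be balanced. Assume either that $0<\im t_i<\im\eta$ for all $i$, or that $F$ is non-resonant. Then for all $\mu\in H^2$, $\nu\in H^1$ and $e=\pm1$,
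\begin{equation}\label{main}
I^e_{\mu,\nu}=(-1)^{Q(k_0)}\,\frac{\Gamma(\Sym^2F)}{|H^1|}\sum_{\tilde\mu\in H^2}\ \sum_{\tilde\nu\in H^1}(-1)^{\mu\cdot\tilde\nu+\tilde\mu\cdot\nu}\ \tI^e_{\tilde\mu,\tilde\nu}.
\end{equation}
\end{theorem}

\begin{proof}
For $b\in\{0,1\}$ put $\hat I(\mu,\tilde\mu,b)=\frac12\sum_{e,\nu}e^b(-1)^{\tilde\mu\cdot\nu}I^e_{\mu,\nu}$, and define $\hat I_{\rm mag}$ in the same way from $\tI$. By Fourier inversion, \eqref{main} is equivalent to
\begin{equation}\label{flux}
\hat I(\mu,\tilde\mu,b)=(-1)^{Q(k_0)}\,\Gamma(\Sym^2F)\,\hat I_{\rm mag}(\tilde\mu,\mu,b).
\end{equation}
By \eqref{refl}, this identity is symmetric between the electric and magnetic data.

First let $N,\tN\ge3$. The balanced parameters $(\sigma,\tau,t_i)$ with $0<\im t_i<\im\eta$ form a convex set, on which both sides are holomorphic. We may therefore assume that $|p|$, $|q|$, $|x_i|$ and $|\kappa(h)/x_i|$ are as small as we please. Then Proposition~\ref{prop:exp} applies to both $F$ and $\tF$.

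\emph{Step 1: matching the terms.} Let $V,\tV,y$ be as in Lemma~\ref{lem:mono}, and put $\tilde y=\kappa^{-1}y^*$. We claim that
\begin{equation}\label{termwise}
e^{\cE(VF-\Lambda^2V)}\,T(V,y;F)=(-1)^{Q(y)}\,\Gamma(\Sym^2F)\,e^{\cE(\tV\tF-\Lambda^2\tV)}\,T(\tV,\tilde y;\tF).
\end{equation}
To locate the poles in \eqref{T}, expand
\begin{align*}
D\Sym^2W={}&D\Sym^2\frac{\Phi}{1-K}+\frac{\Phi Y-\Delta ZZ^*+\Sym^2Z+K\Lambda^2Z+\Lambda^2Z^*+K\Sym^2Z^*}{1-K}\\
&-U\,\frac{\Lambda^2Z+K\Sym^2Z+\Sym^2Z^*+K\Lambda^2Z^*}{1-K^2}.
\end{align*}
The last line gives only zeros. The poles from $\Phi Y$ have $|z|>1$ or $|z|<|pq|^{1/2}$. Those from $ZZ^*$ have $|z/z'|\ne1$. All the others have $|zz'|\in|pq|^\Z$. So the common radius of the torus can be moved freely in the interval $(|pq|^{1/2},1)$.

Move the radius to $2|pq|^{1/2}$ and change variables to $\tZ=\kappa Z^*$. These are the variables for $\tilde y$, on the torus of radius $\frac12$. The magnetic versions of $P$ and $W$ are
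\[
\widetilde P=\tF-\Delta\tZ^*=\kappa P^*,\qquad \widetilde W=\kappa\,\frac{P^*-P}{1-K}.
\]
Direct substitution gives
\[
D(W^2-\widetilde W^2)=\frac{P^2-KP^{*2}}\Delta,\qquad D\,\psi^2(W-\widetilde W)=\frac{\psi^2P-K\psi^2P^*}{\Delta}.
\]
This is the large $N$ identity of \cite{DO}, applied to $P$. Moreover $\Sym^2P=\Sym^2F+\Delta E$, with $E$ as in Lemma~\ref{lem:mono}. Hence
\[
D\Sym^2W=D\Sym^2\widetilde W+\frac{\Sym^2F-K\Sym^2F^*}{\Delta}+E-E^* .
\]
Since $\PE[E-E^*]=\det(-h\,|\,(E^*)^G)$, Lemma~\ref{lem:mono} now gives \eqref{termwise}.

\emph{Step 2: summation.} Let $v,\tilde v$ run over $\cR$ with $w_2(v)=\mu$ and $w_2(\tilde v)=\tilde\mu$, and let $\beta$ run over $b+2\Z$. Put
\[
V=V_0-v,\qquad \tV=\tV_0-\tilde v,\qquad y=k_0+\kappa^{-1}j(v)+j(\tilde v)+\beta\,\reg .
\]
Then \eqref{relation} holds, and $\tilde y=\tilde k_0+\kappa^{-1}j(\tilde v)+j(v)+\beta\,\reg$ has the same form in the magnetic data. By Lemma~\ref{lem:top} and Proposition~\ref{prop:exp},
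\begin{equation}\label{triple}
\hat I(\mu,\tilde\mu,b)=c_U\sum_{v}\ \sum_{\tilde v,\beta}(-1)^{Q(k_V)-Q(k_0)}\,e^{\cE(VF-\Lambda^2V)}\,T(V,y;F).
\end{equation}
Here we have included the non-effective $V$, for which the inner sum is zero.

We check that \eqref{triple} converges absolutely. For $\dim V=N$, the exponent $\cE(VF-\Lambda^2V)$ is an affine function of $V$ plus $-\frac12\cE(V^2)$. Let $\alpha_g,\alpha_g'$ be the eigenvalues of $g$ on $U$. By \eqref{refl},
\[
-\tfrac12\cE(V^2)=-\frac1{4|G|}\sum_{g\ne1}V(g)^2\dot D(g)=\frac1{4|G|}\sum_{g\ne1}V(g)^2\Big(\frac{2\pi i\sigma}{|1-\alpha_g|^2}+\frac{2\pi i\tau}{|1-\alpha'_g|^2}\Big).
\]
Its real part is at most $\frac1{16}\log|pq|\,(\|V\|^2-N^2/|G|)$. Also $y-y^*=k_V-k_V^*$ is an affine function of $V$ whose linear part depends only on $G$ and $\kappa|_G$. For small $|pq|$, absolute convergence therefore follows from \eqref{Tbound}.

The cross term of $Q$ between $\kappa^{-1}j(v)$ and $j(\tilde v)$ is $\av{v\,j(\tilde v)}$, which is even by \eqref{pairing}. Consequently
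\[
Q(y)\equiv Q(k_V)+Q\big(\tilde k_0+\kappa^{-1}j(\tilde v)\big)-Q(k_0)\pmod2,\qquad Q(k_0)=Q(\tilde k_0).
\]
Insert \eqref{termwise} in \eqref{triple} and sum over $(v,\beta)$ first. The result is $(-1)^{Q(k_0)}\Gamma(\Sym^2F)$ times the series \eqref{triple} for $\hat I_{\rm mag}(\tilde\mu,\mu,b)$. This proves \eqref{flux} for $N,\tN\geq3$. It extends to non-resonant $F$ by continuation.

\emph{Step 3: small ranks.} Assume \eqref{flux} for $(N+1,\tN)$, and let $F$ be balanced and non-resonant for $(N,\tN)$. Apply \eqref{flux} to $F+x$, with $x=e^{2\pi it}$ and with $t_1$ shifted by $-t/\dim\varphi_1$. These data are balanced, and they are non-resonant for all but countably many $t$. We can use the same $k_0$, and then $k_{V+1}=k_V$.

Divide by $\Gamma(xF+x^2)$ and let $t\to0$. Since $\Sym^2(F+x)=\Sym^2F+xF+x^2$, Lemma~\ref{lem:higgs} gives \eqref{flux} for $(N,\tN)$. By symmetry we can lower $\tN$ in the same way. This completes the proof.
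\end{proof}

\begin{remark}
The anomaly-free $\Z_{2N_f}$ symmetry allows us to add $n/2$, with $n\in\Z$, to the right side of the first condition in \eqref{balancing}. The proof of Lemma~\ref{lem:mono} then produces the extra factor $\exp\big(\pi in(\dim y-\epsilon_G/4)/|G|\big)$. Weight the electric terms by $e^{-\pi in\dim j(v)/|G|}$ and the magnetic terms by $e^{\pi in\dim j(\tilde v)/|G|}$. The same proof then gives \eqref{main} with $\tI^e$ replaced by $\tI^{(-1)^ne}$, and with the constant phase $\exp\big(\pi in(\dim k_0-\epsilon_G/4)/|G|\big)$ on the right.
\end{remark}

\section{Special cases and physical interpretation}\label{sec:phys}

\subsection{The lens space $L(r,1)$}

Let $\omega$ generate the characters of $G=\Z_r$. Take $U=p\,\omega^{-1}+q\,\omega$, $\kappa|_G=1$, $\delta=\tilde\delta=1$ and $\varphi_i=\omega^{a_i}$. Summing \eqref{main} over $\mu$ at $\nu=0$ gives
\begin{equation}\label{KY}
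\sum_\mu I^+_{\mu,0}=(-1)^{Q(k_0)}\,\Gamma(\Sym^2F)\sum_\mu\tI^+_{\mu,0}.
\end{equation}
Only the identity components of the centralisers contribute here. We check that \eqref{KY} is \cite[Theorem 2]{KY}, including all phases.

Let $c$ be the linear form on $R(G)$ with $c(\omega^m)=m(m-r)(2m-r)/6r$ for $0\le m<r$. It vanishes on self-dual elements. Evaluating \eqref{gamma} at $X=e^{2\pi iz}\omega^m$ shows that the lens elliptic gamma function of \cite{KY} is
\[
\Gamma(X)\exp\Big(-\pi i\,c(X)-\pi i\,\frac{r^2-1}{6r}(z-\eta)\Big).
\]
The terms $z-\eta$ add up to $\eta N(3-N)/2$ on each side of the identity, so they cancel. For the phases, a check on characters gives
\begin{equation}\label{cphase}
c(\Delta X)\equiv\dim X-\av X-2m/r\pmod 2\qquad\text{if }\det X=\omega^m .
\end{equation}

We have $Q(k_V)-Q(k_0)=\av{Fj(v)}+\frac12\av{j(v)(v+\cS)}$. Modulo $2$ the second term is additive in $v$, by \eqref{pairing}. On the generators $v=\omega^m+\omega^{-m}-2$, with $0\le m\le r/2$, it equals $2m$. Hence \eqref{cphase} with $X=Fj(v)$ gives
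\[
e^{-\pi ic(VF)}=e^{-\pi iNc(F)}(-1)^{Q(k_V)-Q(k_0)} .
\]
Next, $F-\Delta k_0$ is self-dual, and hence so is its symmetric square. Using this and \eqref{cphase} with $X=(N_f+4-F)k_0+2\Lambda^2k_0-U\Sym^2k_0$, we get
\[
Q(k_0)\equiv c(\Sym^2F)-(N+\tN)\,c(F)\pmod2 .
\]
These two relations account for all the phases. The non-resonance condition holds generically in the range of \cite{KY}, namely for $N_f\ge3$, and for $N_f=2$ with $N$ odd.

\subsection{Global forms of the gauge group}

Let $G$ be arbitrary, and take $\delta=\tilde\delta=1$ and $e=+1$. The connections are then $\mathrm{SO}(N)$ connections, and $w=(\mu,\nu)\in H^2(M\times S^1,\Z_2)$ is their second Stiefel--Whitney class. The kernel in \eqref{main} is the cup product.

Half the Pontryagin square of $w$ is $\wp(w)=\mu\cdot\nu+\nu^3$. To see this, note that for a flat bundle it equals $w_4$, which is computed by the Whitney formula. For lens spaces this agrees with \cite[eq.~(2.35)]{RW}. Put $Z_w=|H^1|(-1)^{\wp(w)}I^+_{\mu,\nu}$. Following \cite{AST,RW}, define
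\[
Z_{\mathrm{Spin}(N)}=Z_0,\qquad Z_{\mathrm{SO}(N)_+}=\frac1{|H^1|}\sum_wZ_w,\qquad Z_{\mathrm{SO}(N)_-}=\frac1{|H^1|}\sum_w(-1)^{\wp(w)}Z_w .
\]

\begin{cor}\label{cor:global}
Under the assumptions of Theorem~\ref{thm:main}, put $\mathcal M=(-1)^{Q(k_0)}\Gamma(\Sym^2F)$. On every spherical space form,
\[
Z_{\mathrm{Spin}(N)}=\mathcal M\,\widetilde Z_{\mathrm{SO}(\tN)_-},\qquad
Z_{\mathrm{SO}(N)_-}=\mathcal M\,\widetilde Z_{\mathrm{Spin}(\tN)},\qquad
Z_{\mathrm{SO}(N)_+}=\mathcal M\,\widetilde Z_{\mathrm{SO}(\tN)_+}.
\]
\end{cor}

\begin{proof}
The first identity is \eqref{main} at $w=0$, and the second is its sum over $w$. The third follows from $\sum_w(-1)^{\wp(w)+w\cup\tilde w}=|H^1|(-1)^{\wp(\tilde w)}$.
\end{proof}

The signs in $Z_w$ are the expected ones on $L(r,1)$ with trivial flavour holonomies. There we can take $k_0=j(\cS-4)$, and Lemma~\ref{lem:top} gives $\chi_{k_V}=(-1)^{\wp(w)}$. Also $Q(k_V)-Q(k_0)$ is even. So every flat connection enters $Z_{\mathrm{SO}(N)_+}$ with its Casimir factor and the sign $+1$.

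Theorem~\ref{thm:main} also covers non-trivial $\delta$, $\tilde\delta$ and $e$. These are the additional sectors that are summed over when charge conjugation is gauged.

\subsection{The Poincar\'e sphere}

For the binary icosahedral group we have $p=q$ and $H^1=H^2=0$, but the non-abelian connections are still essential. As an illustration, take $N=3$, $\tN=4$ and $F=x_1+x_2+x_3$, with $x_1x_2x_3=p^2$ and each $x_i$ of order $p^{2/3}$. Choose $\av{k_0}=0$. We consider $\hat I(0,0,1)$ and divide each side by the Casimir factor of its trivial connection.

The leading electric term is the baryon $\det F=p^2$. The trivial magnetic connection contributes nothing at this order. Three non-abelian connections do contribute: $1\oplus\Sym^2U$ gives $-p^2$, while $U\oplus U$ and the real four-dimensional irreducible representation each give $p^2$. The total is $p^2$, as \eqref{flux} requires.

\section{Concluding remarks}\label{sec:concl}

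We have proved the index identity for orthogonal Seiberg duality on all spherical space forms, separately in each topological sector of the $\mathrm O(N)$ bundle. Two kinds of background are not covered. The first consists of bundles for $(\mathrm O(N)\times\mathrm U(N_f))/\Z_2$ which do not lift to the product. The second consists of Hopf surfaces whose fundamental group is a non-trivial semidirect product $G\rtimes\Z$. Both would require twisted versions of Lemmas~\ref{lem:top} and~\ref{lem:BO}.

The signs in Definition~\ref{def:I} are given by an explicit algebraic formula. For general $G$ we have not derived them from a regularised path integral, and it would be interesting to do so.

\end{document}
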